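# A short proof of the extinction threshold for selection in random environment

Claude

*Autonomous unpublished manuscript*

**Abstract.** González Casanova, Spanò and Wilke-Berenguer found the threshold for almost sure extinction of the weaker allele in a two-type Λ-Fleming–Viot process with weak and rare selection. We prove their theorem by applying Dynkin's formula to two explicit functions of the frequency $y$ of the fitter allele, $\log(y+\varepsilon)$ and $\exp(-\lambda y^a)$. The proof uses no dual process and no finite-population approximation. The same estimates show that both almost sure extinction and survival with positive probability can occur at the threshold.

## 1. The theorem

Fix $w,c\ge 0$ and a probability measure $\Lambda$ on $(0,1]$, and put $\nu(dz)=c\,z^{-2}\Lambda(dz)$. Let $\mu$ be a measure on $[0,1]$. For $\theta\in[0,1]$, let $K_\theta$ be a random variable in $\{1,2,\dots,\infty\}$ whose law depends measurably on $\theta$. Write $m_\theta=\mathbb E K_\theta$ and $\varphi_\theta(x)=\mathbb E\,x^{K_\theta}$. As in [GSW, Condition 1], assume
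$$S:=w+\int (m_\theta-1)\,\mu(d\theta)<\infty .$$
We discard the $\mu$-null set on which $m_\theta=\infty$.

The frequency $X$ of the weak allele is a càdlàg process in $[0,1]$, started at $x$. It solves the martingale problem on $C^2[0,1]$ for the generator
$$
\begin{aligned}
\mathcal Af(x)={}&-wx(1-x)f'(x)+\int\big[f(\varphi_\theta(x))-f(x)\big]\,\mu(d\theta)\\
&+\int\big[xf(x+z(1-x))+(1-x)f((1-z)x)-f(x)\big]\,\nu(dz).
\end{aligned}
$$
This is the generator of [GSW, Section 3.1] with $\sigma=0$, as their theorem assumes. As in their generator and proofs, $c$ multiplies the rate of neutral jumps. We use no other property of $X$. It is a bounded supermartingale (see §3.1), so it has an almost sure limit $X_\infty$.

Define
$$\alpha=w+\int\log m_\theta\,\mu(d\theta)\in[0,S],\qquad \beta=\int\log\frac1{1-z}\,\nu(dz)\in[0,\infty].$$

**Theorem.**

(i) *If $\alpha<\beta$, then $\mathbb P_x(X_\infty=0)<1$ for every $x\in(0,1]$.*

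(ii) *If $\alpha>\beta$, then $\mathbb P_x(X_\infty=0)=1$ for every $x\in[0,1)$.*

This is [GSW, Theorem 4.2] without its hypothesis $\beta^*<\infty$. Indeed, that theorem compares $w+\alpha_{\mathfrak s}\alpha^*$ with $c\beta^*$, where by definition
$$\alpha_{\mathfrak s}\alpha^*=\int\!\!\int_0^1\frac{(m_\theta-1)\,dv}{1+v(m_\theta-1)}\,\mu(d\theta),\qquad 
\beta^*=\frac12\int\!\!\int_0^1\frac{2u\,du}{zu(1-zu)}\,\Lambda(dz).$$
Evaluating the inner integrals gives $w+\alpha_{\mathfrak s}\alpha^*=\alpha$ and $c\beta^*=\beta$.

## 2. Earlier proofs and what is new

**Without random environment ($\mu=0$).** Der, Epstein and Plotkin [DEP1, DEP2] found the threshold. According to the accounts in [F, G], they proved it when $\Lambda$ is a point mass, by comparing the fixation probability with $y^p$ and $Cy^p+(1-C)y$. Foucart [F] treated general $\Lambda$, including $\beta=\infty$. He used moment duality and proved non-explosion, positive recurrence and transience results for the dual chain. Griffiths [G] gave an analytic argument that includes the critical case. It uses an integro-differential equation for the fixation probability and the test function $\log y+\kappa(1-y)$. As noted in [GSW], it contains an unjustified exchange of limit and expectation.

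**With random environment.** To my knowledge, the only previous proof for general $K_\theta$ is that of [GSW]. It has four main ingredients:

- Griffiths' representation of the generator, extended to rare selection.
- Two-sided generator estimates for truncations of the logarithmic series.
- A lemma equating extinction with $\int_0^\infty\mathbb E X_t\,dt<\infty$, obtained from finite-population genealogies, sampling duality and a scaling limit.
- Moment duality, to pass from one starting point to all starting points.

Cordero, Hummel and Véchambre [CHV] allow frequency-dependent selection and environments favouring either type. They use Siegmund duality and comparison with Lévy processes. Their environmental jumps correspond here to $K_\theta\in\{1,2\}$, and their extinction result assumes an extra logarithmic moment, so it does not contain the theorem.

**What is new.** Section 3 proves the full theorem without any of these ingredients. It needs only Dynkin's formula, convexity, and the standard convergence theorems for integrals and martingales. Two observations make this possible.

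1. Concavity of the logarithm bounds the generator of $\log(y+\varepsilon)$ from below, uniformly in $\varepsilon$. This gives (ii).
2. If $y^a$ is superharmonic near $0$, then $\exp(-\lambda y^a)$ is subharmonic everywhere for large $\lambda$. This gives (i) for all starting points at once, with an explicit bound. The function is bounded, so letting $t\to\infty$ causes no difficulty.

Section 4 is not needed for the theorem. It gives results on the case $\alpha=\beta$, which the theorems of [GSW] and [CHV] exclude.

Powers and logarithms were first used as test functions for this problem in the works cited above. Small powers are also a classical tool in stochastic stability [Kh]. Exponentiating with a large parameter is the barrier device familiar from Hopf's maximum principle.

## 3. Proof of the theorem

### 3.1. Set-up

We work with $Y=1-X$. For $y\in[0,1]$ we have
$$1-\varphi_\theta(1-y)=yR_\theta(y),\qquad R_\theta(y):=\sum_{j\ge0}\mathbb P(K_\theta>j)(1-y)^j .$$
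The function $R_\theta$ is continuous and decreases from $R_\theta(0)=m_\theta$ to $R_\theta(1)=1$. The generator of $Y$ is
$$Lf(y)=wy(1-y)f'(y)+\int\big[f(yR_\theta(y))-f(y)\big]\,\mu(d\theta)+\int N_zf(y)\,\nu(dz),$$
where
$$N_zf(y)=y\big[f(y+z(1-y))-f(y)\big]+(1-y)\big[f((1-z)y)-f(y)\big].$$
These integrals converge absolutely whenever $f$ is continuous on $[0,1]$ and $C^2$ near $y$, because the integrands are $O(m_\theta-1)$ and $O(z^2)$. The jump described by $N_z$ has mean zero. Hence $N_zf\ge0$ for convex $f$ and $N_zf\le 0$ for concave $f$.

For $f\in C^2[0,1]$, the function $Lf$ is bounded, and the martingale problem gives Dynkin's formula
$$\mathbb E f(Y_t)=f(Y_0)+\mathbb E\int_0^tLf(Y_u)\,du. \tag{1}$$

Put $s=w+\int\mathbb P(K_\theta>1)\,\mu(d\theta)$. Since
$$(1-y)\,\mathbb P(K_\theta>1)\le R_\theta(y)-1\le(1-y)(m_\theta-1),$$
the identity function satisfies
$$s\,y(1-y)\le L\,\mathrm{id}(y)\le S\,y(1-y). \tag{2}$$
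So $Y$ is a bounded submartingale and converges almost surely to a limit $Y_\infty$. By (1) and (2),
$$s\;\mathbb E\int_0^\infty Y_u(1-Y_u)\,du\le 1. \tag{3}$$

### 3.2. Extinction: proof of (ii)

Let $\alpha>\beta$ and $Y_0>0$. Then $\alpha>0$, which forces $s>0$. By (3), $Y_\infty\in\{0,1\}$ almost surely. It remains to show that $\mathbb P(Y_\infty=0)=0$.

For $\varepsilon\in(0,1)$, let $f(y)=\log(y+\varepsilon)$ and $r=yf'(y)=y/(y+\varepsilon)\in[0,1]$. By concavity of the logarithm,
$$f(\rho y)-f(y)=\log(1-r+r\rho)\ge r\log\rho\qquad(\rho>0).$$
Apply this with $\rho=R_\theta(y)$ and with $\rho=1-z$, noting that $\nu(\{1\})=0$ because $\beta<\infty$. Drop the first term of $N_zf$, which is nonnegative. This gives
$$Lf(y)\ge r\,b(y),\qquad b(y):=(w-\beta)(1-y)+\int\log R_\theta(y)\,\mu(d\theta).$$

The function $b$ does not depend on $\varepsilon$, and $b(y)\ge-\beta(1-y)$. By monotone convergence, $b(y)\to b(0)=\alpha-\beta>0$ as $y\downarrow0$. So $b\ge0$ on some interval $[0,\delta]$ with $\delta>0$, and with $C=\beta/\delta$ we get
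$$b(y)\ge-C\,y(1-y)\qquad(0\le y\le1). \tag{4}$$
Hence $Lf(y)\ge -Cy(1-y)$. Use (1) and (3), and let $t\to\infty$ by bounded convergence:
$$\log Y_0-\frac Cs\;\le\;\mathbb E\log(Y_\infty+\varepsilon)\;\le\;\mathbb P(Y_\infty=0)\log\varepsilon+\log 2 .$$
Letting $\varepsilon\downarrow0$ shows that $\mathbb P(Y_\infty=0)=0$. ∎

### 3.3. Survival: proof of (i)

Let $\alpha<\beta$ and $Y_0<1$. Then $\beta>0$, so $c>0$.

**Step 1: a small power is superharmonic near $0$.** Let $h(y)=y^a$ with $0<a<1$. The quantity
$$\frac{N_zh(y)}{y^a}=y^{1-a}\big(y+z(1-y)\big)^a+(1-y)(1-z)^a-1$$
is nonpositive by concavity, and it tends to $(1-z)^a-1$ as $y\downarrow0$. Fatou's lemma and the bound $R_\theta\le m_\theta$ give
$$\limsup_{y\downarrow0}\frac{Lh(y)}{a\,y^a}\le w+\int\frac{m_\theta^a-1}{a}\,\mu(d\theta)-\int\frac{1-(1-z)^a}{a}\,\nu(dz).$$
As $a\downarrow0$, the first integrand tends to $\log m_\theta$ and is dominated by $m_\theta-1$. The second increases to $\log\frac1{1-z}$. The right side therefore tends to $\alpha-\beta<0$, and we can fix $a,\delta\in(0,1)$ such that
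$$Lh\le0\quad\text{on }(0,\delta]. \tag{5}$$

**Step 2: its exponential is subharmonic on $(0,1]$.** Choose $\lambda>0$ with $\lambda c\,\delta h'(1)\ge2S$, and put $G=e^{-\lambda h}$. Fix $y\in(0,1]$. For a jump from $y$ to $v$,
$$G(v)-G(y)=G(y)(e^{\xi}-1),\qquad \xi=\lambda\big(h(y)-h(v)\big).$$
For the upward jumps, use $e^\xi-1\ge \xi$. For the downward jump $v=(1-z)y$, concavity gives $\xi\ge\lambda zyh'(y)\ge0$, and we use $e^\xi-1\ge \xi+\xi^2/2$. Since $G'=-\lambda h'G$ and $\int z^2\,\nu(dz)=c$, we obtain
$$\frac{LG(y)}{G(y)}\ge-\lambda Lh(y)+\frac c2\,(1-y)\big(\lambda yh'(y)\big)^2. \tag{6}$$

For $y\le\delta$, the right side of (6) is nonnegative by (5). Now let $y\ge\delta$. Since $h$ lies below its tangent at $y$, (2) gives $Lh(y)\le h'(y)\,L\,\mathrm{id}(y)\le Sy(1-y)h'(y)$. The right side of (6) is then at least
$$\lambda y(1-y)h'(y)\Big[\frac{\lambda c}2\,yh'(y)-S\Big],$$
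which is nonnegative because $yh'(y)\ge\delta h'(1)$. Thus $LG\ge0$ on $(0,1]$.

**Step 3: Dynkin's formula.** Since $G$ is not $C^2$ at $0$, we apply (1) to $G_\varepsilon=G(\cdot+\varepsilon)$ with $0<\varepsilon<1$. This function is convex, so $N_zG_\varepsilon\ge0$. Concavity gives $vh'(v)\le h(v)\le h(2)$ on $(0,2]$. Hence $|G_\varepsilon'(y)|\le M/y$ on $(0,1]$, where $M=\lambda h(2)$. It follows that
$$wy(1-y)G_\varepsilon'(y)\ge-Mw,\qquad G_\varepsilon(yR_\theta(y))-G_\varepsilon(y)\ge-M\log m_\theta .$$
These bounds show that $LG_\varepsilon\ge-M\alpha$. They also justify Fatou's lemma in the integrals defining $L$, so
$$\liminf_{\varepsilon\downarrow0}LG_\varepsilon(y)\ge LG(y)\ge0\qquad(0<y\le1).$$
At the remaining point, $LG_\varepsilon(0)=0$. As $G_\varepsilon\to G$ uniformly, Fatou's lemma in (1) gives $\mathbb E\,G(Y_t)\ge G(Y_0)$. By bounded convergence,
$$\mathbb E\,G(Y_\infty)\ge G(Y_0)>G(1).$$
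Hence $\mathbb P(Y_\infty=1)<1$. ∎

The theorem is now proved. Since $G\le1$ and $G(1)=e^{-\lambda}$, the last display also gives
$$\mathbb P_x(X_\infty>0)\ \ge\ \frac{e^{-\lambda(1-x)^a}-e^{-\lambda}}{1-e^{-\lambda}},$$
where $a$ and $\lambda$ do not depend on $x$.

## 4. A complement: the critical case

**Proposition.**

(a) *Suppose that $\alpha=\beta>0$ and*
$$B:=\int\frac{\mathbb E[K_\theta(K_\theta-1)]}{m_\theta}\,\mu(d\theta)<\infty .$$
*Then $\mathbb P_x(X_\infty=0)=1$ for every $x<1$.*

(b) *There are parameters with $S<\infty$ and $\alpha=\beta>0$ for which $\mathbb P_x(X_\infty=0)<1$ for every $x>0$.*

Part (a) includes the known critical case $\mu=0$ [G]. It also covers the geometric and binary kernels, the two main examples of [GSW], because for them the integrand in $B$ is at most $2(m_\theta-1)$.

*Proof of (a).* The argument of §3.2 needs only $\alpha>0$, $\beta<\infty$ and (4), so it suffices to check (4). The weights $\mathbb P(K_\theta>j)/m_\theta$, $j\ge0$, form a probability distribution with mean $\mathbb E[K_\theta(K_\theta-1)]/(2m_\theta)$. For $y\le\frac12$, Jensen's inequality and $\log(1-y)\ge-2y$ give
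$$\log\frac{R_\theta(y)}{m_\theta}\ge-y\,\frac{\mathbb E[K_\theta(K_\theta-1)]}{m_\theta}.$$
Since $\beta=\alpha\ge w$, we have on $[0,\frac12]$
$$b(y)=(\beta-w)y+\int\log\frac{R_\theta(y)}{m_\theta}\,\mu(d\theta)\ge-By .$$
Together with $b(y)\ge-\beta(1-y)$, this gives (4) with $C=2\max(B,\beta)$. ∎

*Proof of (b).* Take $w=0$, and let $\mu$ be a unit point mass whose variable $K$ satisfies
$$\mathbb P(K>j)=\frac1{(j+2)\log^{3/2}(j+2)}\qquad(j\ge1).$$
Then $1<m<\infty$. Let $\nu$ be the unit point mass at $1-1/m$, so that $c>0$ and $\alpha=\beta=\log m$.

Steps 2 and 3 of §3.3 apply verbatim to any continuous concave $h:[0,2]\to[0,\infty)$ that is $C^2$ with $h'>0$ on $(0,2]$ and satisfies (5). Take $h(0)=0$ and $h(y)=1/\ell$, where $\ell=3-\log y$. On $(0,2]$,
$$h'(y)=\frac1{y\ell^2}>0,\qquad h''(y)=\frac{2-\ell}{y^2\ell^3}<0 .$$
It remains to check (5). Put $D=\log(m/R(y))\in[0,\alpha]$. As $y\downarrow0$,
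$$Lh(y)\le\frac1{\ell-\alpha+D}+\frac1{\ell+\alpha}-\frac2\ell+y=-\frac D{\ell^2}+O(\ell^{-3}).$$
On the other hand, for some $\eta>0$ and all small $y$,
$$mD\ge m-R(y)=\sum_{j\ge1}\mathbb P(K>j)\big(1-(1-y)^j\big)\ge(1-e^{-1})\sum_{j\ge1/y}\mathbb P(K>j)\ge\eta\,\ell^{-1/2}.$$
So $Lh(y)<0$ for all small $y>0$, which is (5). ∎

Keep the measure $\nu$ of (b), but take $\mu=0$ and $w=\log m$. This leaves $\alpha$ and $\beta$ unchanged, and by (a) extinction is then almost sure. Thus $\alpha$ and $\beta$ alone do not determine the outcome at the threshold.
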